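\documentclass[10pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\II}{\mathbb{I}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\patch}{\mathsf{patch}}
\newcommand{\linv}{\mathsf{linv}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\lw}{\mathsf{lw}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newlist{parts}{enumerate}{1}
\setlist[parts]{label=(\roman*)}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
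\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Constructive Sheaf Models of Type Theory\\ from a Tower of Pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Presheaves interpret dependent type theory with universes~\cite{Hofmann}, and presheaves of cubical sets interpret univalence and higher inductive types in a constructive metatheory~\cite{CCHM,OP,CHM}. Two obstacles separate this interpretation from a model of higher sheaves. First, it is too rigid: a type can be contractible at every object of the site and still have no global element. Second, locally given sheaves glue only up to isomorphism, so that the obvious universe of sheaves is not a sheaf. Coquand, Ruch and Sattler~\cite{CRS} overcame both obstacles with \emph{descent data operations}, which are left exact modalities presented by strict functors. Their main result can be stated as follows; the terminology is recalled below.

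\begin{maintheorem}
Consider presheaves over a small site, with values in a cubical model.
\begin{parts}
\item There is a descent data operation $D$ whose unit $A\to DA$ is a pointwise equivalence. Every pointwise equivalence between $D$-modal types is an equivalence.
\item For each covering sieve $S$, the operation $D_SA=(DA)^S$ is a descent data operation. A $D_S$-modal type which is pointwise contractible over $S$ is contractible.
\item The types which are modal for all $D_S$ form a model of univalent type theory with higher inductive types.
\end{parts}
This holds constructively, for both the constant and the levelwise notion of cofibration.
\end{maintheorem}

The proof in~\cite{CRS} starts from the cofree presheaf operation $E$, with its unit $\alpha:A\to EA$, and forms the \emph{cobar construction}: a strict limit of the cosemisimplicial diagram $EA,E^2A,\dots$, weighted by certain subobjects of cubes. Filling and extension operations on this limit are built by induction on dimension. Homotopies written with the lattice structure of the interval then show that the unit is a pointwise equivalence and that the two maps $DA\to D^2A$ agree. The recent treatment by Coquand, H\"ofer and Sattler~\cite{CHS} is based on the same weighted limit.

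We give a proof which needs no cosemisimplicial diagram. Given an approximation $\eta_n:A\to D_nA$, starting from $D_0A=\Unit$, we take as the next one the homotopy pullback of
\[
EA\xrightarrow{\ E\eta_n\ }E(D_nA)\xleftarrow{\ \alpha\ }D_nA ,
\]
and we let $DA$ be the limit of the resulting tower. This definition is written with $E$ and the ordinary type formers, so there is no filling operation to construct and no coherence condition to check. The unit is a pointwise equivalence because $\alpha$ has a pointwise retraction. The type $DA$ is null for pointwise contractible types because every type of the form $EB$ is. Parts (i) and (ii) follow formally from these two facts, without any computation in $D^2A$ and without the lattice structure of the interval. The modal types are the same as in~\cite{CRS}. For the passage to (iii) we keep the method of~\cite{CRS}, except that the covering sieves no longer need to form a filtered family.

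Section~\ref{sec:abstract} contains three lemmas of type theory, and Section~\ref{sec:models} recalls the presheaf models. Section~\ref{sec:descent} proves the theorem and deduces the unprovability of countable choice. Section~\ref{sec:variation} deals with levelwise cofibrations. An appendix, not used in the proof, shows that the theorem also holds with the cobar construction in the role of $D$, and that the two operations have the same modal types. The metatheory is CZF with universes~\cite{Aczel}. We rely on the known cubical models and on basic homotopy type theory~\cite{HoTT}, but on no result of~\cite{CRS,CHS}.

\section{Lex operations, null types and towers}\label{sec:abstract}

In this section we argue in the type theory of a cubical model, in an arbitrary context. The symbols $=$ and $\cong$ denote strict equality and strict isomorphism, and $\simeq$ denotes equivalence. We write $a\sim a'$ for the path type, $\refl$ for a constant path, and $b\sim_p b'$ for the type of paths over a path $p$. The fiber of $\sigma:A\to B$ is $\fib_\sigma(b)=\sum_{a:A}\sigma a\sim b$. A sequence of types is regarded as a family over the type $N$ of natural numbers. All operations and natural transformations are understood to commute with substitution.

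\subsection{Lex operations}

We recall the definitions of~\cite{CRS}. A \emph{lex operation} is a strict functor $F$ on types and functions with $F\Unit\cong\Unit$, together with an action on families and sections. A family $B$ over $A$ gives a family $\tilde FB$ over $FA$, and a section $s$ of $B$ gives a section $\tilde Fs$ of $\tilde FB$. One requires
\[
\tilde F(B\circ\sigma)=\tilde FB\circ F\sigma,\qquad
\tilde F(s\circ\sigma)=\tilde Fs\circ F\sigma,\qquad
(F\pi_1,\tilde F\pi_2):F\big(\textstyle\sum_AB\big)\cong\sum_{FA}\tilde FB .
\]
Moreover $FA$ lies in a universe $\UU$ if $A$ does, and $\tilde FB$ takes values in $\UU$ if $B$ does, whatever the size of $A$. An example is $FA=A^R$, for $R$ in the first universe.

There is exactly one natural map $\eta:A\to FA$, the \emph{unit}: it sends $a$ to the image of the element of $F\Unit$ under $F(\lambda_{x:\Unit}\,a)$. Reindexing along $\lambda_{x:\Unit}\,a$ gives
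\begin{equation}\label{eq:unit}
\tilde FB\,(\eta a)\cong F(Ba).
\end{equation}
A type is \emph{$F$-modal} if its unit is an equivalence. We call $F$ a \emph{descent data operation} if it is a modality in the sense of~\cite[Section~1]{RSS}, that is, if for every family $P$ over $FA$, precomposition with $\eta$ is an equivalence
\[
\textstyle\prod_{z:FA}F(Pz)\longrightarrow\prod_{a:A}F(P(\eta a)).
\]

\begin{lemma}\label{lex}
Lex operations are closed under composition and under finite and countable products. If $\sigma,\tau:F\to G$ are natural transformations between lex operations, then $HA=\sum_{x:FA}\sigma x\sim\tau x$ is a lex operation.
\end{lemma}

\begin{proof}
For composites and products, compose or multiply the given structures. For $H$, naturality shows that $\sigma$ at $\sum_AB$ lies over $\sigma$ at $A$. It is therefore given by maps $\tilde\sigma:\tilde FB\,x\to\tilde GB\,(\sigma x)$, and likewise for $\tau$. Again by naturality, these maps commute with reindexing and with the action on sections. Put
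\[
\tilde HB\,(x,p)=\textstyle\sum_{v:\tilde FB\,x}\tilde\sigma v\sim_p\tilde\tau v,
\qquad
\tilde Hs\,(x,p)=\big(\tilde Fs\,x,\ \lambda_i\,\tilde Gs\,(p\,i)\big),
\]
and let $H$ act on functions in the same way as on sections. A path in a sum type is a path together with a path over it, so $H(\sum_AB)\cong\sum_{HA}\tilde HB$. The remaining conditions are inherited from $F$ and $G$.
\end{proof}

\subsection{Null types}

A type $A$ is \emph{$Q$-null} if the map $A\to A^Q$ forming constant functions is an equivalence. The following facts are standard (compare~\cite{RSS}).

\begin{lemma}\label{null}\leavevmode
\begin{parts}
\item The $Q$-null types include $\Unit$ and are closed under retracts, dependent sums, path types, and products over arbitrary types.
\item Let $\sigma:A\to B$. If $A$ and $B$ are $\fib_\sigma(b)$-null for all $b:B$, then $\sigma$ is an equivalence.
\item Let $\sigma:A\to B$ and let $P$ be a family over $B$. If $Pb$ is $\fib_\sigma(b)$-null for all $b:B$, then precomposition $\prod_BP\to\prod_AP\circ\sigma$ is an equivalence.
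\end{parts}
\end{lemma}

\begin{proof}
(i) Exponentiation by $Q$ commutes with these constructions, and each of them preserves equivalences.

(ii) By (i), the type $Q=\fib_\sigma(b)$ is $Q$-null. Its identity function is thus path equal to a constant function, which means that $Q$ is contractible.

(iii) The map is the composite $\prod_bPb\simeq\prod_b(Pb)^{\fib_\sigma(b)}\simeq\prod_aP(\sigma a)$.
\end{proof}

\subsection{Towers}

The \emph{limit} of a tower of maps $\pi:A_{n+1}\to A_n$ is the type
\[
\lim A_n=\textstyle\sum_{x:\prod_nA_n}\prod_n\pi x_{n+1}\sim x_n .
\]
A \emph{cone} is a sequence of maps $\eta_n:A\to A_n$ with $\pi\circ\eta_{n+1}=\eta_n$. It induces the map $A\to\lim A_n$ sending $a$ to $(\lambda_n\,\eta_na,\lambda_n\,\refl)$.

If every $\eta_n$ is an equivalence, so is the induced map. Indeed, since sums, products and path types preserve equivalences, it is enough to consider the constant tower on $A$. There the induced map is a section of $(x,q)\mapsto x_0$, whose fibers are contractible by the universal property of $N$~\cite[Section~5.4]{HoTT}. The next lemma weakens the hypothesis.

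\begin{lemma}\label{tower}
Let $\eta_n:A\to A_n$ be a cone. Assume given $c_n:\prod_{z:A_{n+1}}\fib_{\eta_n}(\pi z)$ with $c_n(\eta_{n+1}a)=(a,\refl)$. Then the induced map $A\to\lim A_n$ is an equivalence.
\end{lemma}

\begin{proof}
Make the types $T_n=\sum_{x:A_n}\fib_{\eta_n}(x)$ into a tower by the maps $(z,w)\mapsto(\pi z,c_nz)$. The equivalences $A\to T_n$, $a\mapsto(\eta_na,(a,\refl))$ form a cone by hypothesis, so $A\to\lim T_n$ is an equivalence. The fiber of the projection $\lim T_n\to\lim A_n$ over $(x,q)$ is equivalent to
\[
\textstyle\prod_n\ \sum_{w:\fib_{\eta_n}(x_n)}\ c_nx_{n+1}\sim_{q_n}w ,
\]
a product of singletons. So the projection is an equivalence too, and the map of the statement is the composite of these two.
\end{proof}

\section{Cubical presheaf models}\label{sec:models}

\subsection{Cubical models}

Our setting is that of~\cite{CRS}. A \emph{cubical model} is a category of presheaves with an interval $\II$ and a classifier $\Phi$ of cofibrations. The interval is a connected bounded distributive lattice with $0\neq1$, and $(-)^\II$ has a right adjoint. Cofibrations are levelwise decidable subobjects. They include the endpoints of $\II$ and are closed under finite unions, composition and universal quantification over $\II$. A \emph{type} is a dependent presheaf equipped with a filling operation. Types form a model of type theory with univalent universes and higher inductive types~\cite{CCHM,OP,LOPS,CHM}.

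Fix a cubical model of presheaves over $\BB$, the \emph{base model}, and a category $\CC$. Both categories are small, by which we mean that they lie in the first universe. Presheaves over $\CC\times\BB$ form a cubical model, with $\II$ and $\Phi$ constant in the direction of $\CC$. The other choice of $\Phi$ is postponed to Section~\ref{sec:variation}.

\subsection{Internal language description}

We describe this model in the internal language of presheaves over $\BB$, whose objects we call spaces. A context $\Gamma$ consists of spaces $\Gamma(X)$, for $X$ in $\CC$, with restrictions $\rho\mapsto\rho f$ along $f:Y\to X$. A type $A$ over $\Gamma$ consists of spaces $A\rho$, restrictions $A\rho\to A\rho f$, and a filling operation $c_A$ commuting with restrictions. Given a path $\gamma$ in $\Gamma(X)$, a cofibration $\psi$, and elements $u(i)$ of $A\gamma(i)$ defined on $\psi\vee i=0$, this operation returns a total extension $c_A(X,\gamma,\psi,u)$ of $u$; the same is required with $1$ in place of $0$.

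In particular, $A$ gives for each $X$ a type $A(X)$ over $\Gamma(X)$ in the base model. Dependent sums, path types and products over $N$ are computed separately at each $X$, and hence so are fibers and limits of towers. We say that $A$ is \emph{pointwise contractible} if we are given a contraction of each $A(X)$, not necessarily compatible with restrictions. A map is a \emph{pointwise equivalence} if it is an equivalence at each $X$, that is, if its family of fibers is pointwise contractible. Both notions are stable under substitution, and every equivalence is a pointwise equivalence.

We regard a presheaf of sets on $\CC$ as constant in the direction of $\BB$, and call it \emph{discrete}. Since $(-)^\II$ preserves coproducts, all its paths are constant. A discrete family over a discrete context is therefore a type, with constant fillers.

\section{Homotopy descent data as a tower}\label{sec:descent}

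\subsection{The cofree operation}

The operation $E$ of~\cite{CRS} is given, for $\rho$ in $\Gamma(X)$, by
\[
(EA)\rho=\prod_{f:Y\to X}A\rho f,\qquad
(\tilde EB)(\rho,u)=\prod_{f:Y\to X}B(\rho f,u(f)),
\]
with restriction $(ug)(f)=u(gf)$. Restriction only renames the components. Consequently, \emph{anything defined componentwise commutes with restriction}. For instance,
\begin{equation}\label{eq:fill}
c_{EA}(X,\gamma,\psi,u)(i)(f)=c_A\big(Y,\ \lambda_j\,\gamma(j)f,\ \psi,\ \lambda_j\,u(j)(f)\big)(i)
\end{equation}
is a filling operation for $EA$, and the same formula serves for $\tilde EB$. With the componentwise action on functions and sections, $E$ is a lex operation. Its unit is $(\alpha a)(f)=af$.

We need two properties of $E$. The first concerns the maps $\varepsilon:(EA)\rho\to A\rho$ given by $\varepsilon u=u(\id)$. They do not commute with restriction, but for any function $\sigma:A\to B$ they satisfy
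\begin{equation}\label{eq:eps}
\varepsilon(\alpha a)=a,\qquad\varepsilon(E\sigma\,u)=\sigma(\varepsilon u).
\end{equation}
The second is the following.

\begin{lemma}\label{Enull}
If $Q$ is pointwise contractible, then $EA$ is $Q$-null.
\end{lemma}

\begin{proof}
An element of $(EA)^Q$ over $\rho$ is a family of maps $t_f:Q\rho f\to(EA)\rho f$ commuting with restriction. It amounts to an arbitrary family of maps $s_f:Q\rho f\to A\rho f$, by the formulas $s_f\,q=(t_f\,q)(\id)$ and $(t_f\,q)(g)=s_{fg}(qg)$. Restriction acts on $s$ by renaming components. The map $EA\to(EA)^Q$ becomes the product over $f$ of the maps $A\rho f\to(A\rho f)^{Q\rho f}$ forming constant functions.

Let $q_\rho$ be the given center of $Q\rho$, with paths $h_\rho\,q:q_\rho\sim q$. Then $s\mapsto\lambda_f\,s_f(q_{\rho f})$ is a left inverse of our map, and $\lambda_i\lambda_f\lambda_q\,s_f(h_{\rho f}\,q\,i)$ shows that it is a right inverse up to a path. Both are defined componentwise, so they commute with restriction.
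\end{proof}

\subsection{The tower}

\begin{definition}
We define types $D_nA$ and maps $\eta_n:A\to D_nA$ by $D_0A=\Unit$ and
\[
D_{n+1}A=\sum_{x:D_nA}\ \sum_{y:EA}\ E\eta_n\,y\sim\alpha x,
\qquad
\eta_{n+1}a=(\eta_na,\ \alpha a,\ \refl).
\]
The last term is well typed by naturality of $\alpha$. The first projections make the $D_nA$ into a tower, and the $\eta_n$ into a cone. We put $DA=\lim D_nA$ and write $\eta:A\to DA$ for the induced map.
\end{definition}

\begin{proposition}\label{key}\leavevmode
\begin{parts}
\item $D$ is a lex operation with unit $\eta$.
\item The map $\eta:A\to DA$ is a pointwise equivalence.
\item If $Q$ is pointwise contractible, then $DA$ is $Q$-null.
\end{parts}
\end{proposition}

\begin{proof}
(i) By induction, $D_n$ is a lex operation and $\eta_n$ is natural: for the step, apply Lemma~\ref{lex} to the two transformations $D_n\times E\to E\circ D_n$ in the definition. Then apply it to the two transformations $\prod_nD_n\to\prod_nD_n$ defining the limit.

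(ii) Fix $X$ and work in the base model over $\Gamma(X)$. For $(x,y,p)$ in $D_{n+1}A$, the equations~\eqref{eq:eps} show that $\lambda_i\,\varepsilon(p\,i)$ is a path from $\eta_n(\varepsilon y)$ to $x$. We can thus define
\[
c_n(x,y,p)=\big(\varepsilon y,\ \lambda_i\,\varepsilon(p\,i)\big)\ :\ \fib_{\eta_n}(x).
\]
We have $c_n(\eta_{n+1}a)=(a,\refl)$, so Lemma~\ref{tower} applies.

(iii) The types $EA$ and $E(D_nA)$ are $Q$-null by Lemma~\ref{Enull}. By Lemma~\ref{null}(i) and induction, so is each $D_nA$, and then so is $DA$.
\end{proof}

\subsection{Modal types}\label{sec:modal}

Let $S$ be a homotopy proposition over $\Gamma$, in the first universe. By Lemma~\ref{lex}, $D_SA=(DA)^S$ is a lex operation; we write $\eta^S$ for its unit. For $S=\Unit$ we recover $D$. Call a type $Q$, in any context $\Delta$ over $\Gamma$, \emph{$S$-trivial} if it is pointwise contractible over $S$, that is, in the context $\Delta.S$. Proposition~\ref{key} has two consequences.
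\begin{enumerate}[label=(\alph*)]
\item \emph{The family of fibers of $\eta^S$ is $S$-trivial.} Indeed $\eta^S$ is $\eta$ followed by $DA\to(DA)^S$, and the latter map is an equivalence in the context $\Gamma.S$.
\item \emph{If $Q$ is $S$-trivial, then $D_SA$ is $Q$-null.} Indeed it is a product over $S$ of $Q$-null types.
\end{enumerate}

\begin{theorem}\label{modal}\leavevmode
\begin{parts}
\item $D_S$ is a descent data operation.
\item A type over $\Gamma$ is $D_S$-modal if, and only if, it is $Q$-null for every $S$-trivial type $Q$ in every context over $\Gamma$.
\item A map between $D_S$-modal types which is a pointwise equivalence over $S$ is an equivalence. In particular, an $S$-trivial $D_S$-modal type is contractible.
\item A type is $D_S$-modal if, and only if, it is $D$-modal and $S$-null.
\end{parts}
\end{theorem}

\begin{proof}
(i) By (a) and (b), the type $D_S(Pz)$ is $\fib_{\eta^S}(z)$-null for $z:D_SA$. Apply Lemma~\ref{null}(iii).

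(ii) The condition is necessary by (b). If it holds for $A$, then by (a) and (b) both $A$ and $D_SA$ are null for the fibers of $\eta^S$. Apply Lemma~\ref{null}(ii).

(iii) By (ii), both types are null for the fibers of the map. Apply Lemma~\ref{null}(ii) again.

(iv) Pointwise contractible types are $S$-trivial, and so is $S$. Hence one direction follows from (ii). For the other, $\eta^S$ is the composite $A\simeq A^S\simeq(DA)^S$.
\end{proof}

This proves parts (i) and (ii) of the Main Theorem. By Theorem~\ref{modal}(ii), each $D_SA$ is $D_S$-modal, and the $D_S$-modal types have all the closure properties of Lemma~\ref{null}(i).

\begin{remark}
By (a) and Theorem~\ref{modal}(iii), $D_S$ inverts exactly the maps that are pointwise equivalences over $S$. Thus $D_SA$ is contractible exactly when $A$ is $S$-trivial. This property passes to the path types of $A$, which is one of the definitions of left exactness in~\cite[Theorem~3.1]{RSS}.
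\end{remark}

\subsection{Model associated to a Grothendieck topology}

Let $\Cov$ be the discrete presheaf of covering sieves. We only use that $\Cov(X)$ is a small set of small sieves on $X$ which contains the maximal sieve, and that these sets are stable under restriction. Each $S:\Cov$ determines a discrete proposition, also written $S$, which holds at $X$ when $\id_X$ belongs to the sieve.

A type is a \emph{sheaf} if it is $D_S$-modal for all $S:\Cov$. This is a homotopy proposition. By Theorem~\ref{modal}(iv), it says that the type is $D$-modal and is $S$-null for all $S:\Cov$. The \emph{sheaf model} has the same contexts as the presheaf model. Its types are the types equipped with a proof of being a sheaf, and elements are unchanged. By the closure properties above, it inherits the unit type, dependent sums, dependent products and path types. It also inherits identity types, since these are equivalent to path types.

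For a universe $\UU$, let $\UU_D$ and $\UU_\sh$ be its subtypes of $D$-modal types and of sheaves.

\begin{proposition}\label{univ}
The type $\UU_\sh$ is a sheaf.
\end{proposition}

\begin{proof}
We first show that $\UU_D$ is $D$-modal, by the argument of~\cite{CRS}. Let $B:\UU_D\to\UU$ be the inclusion. For $u:D\,\UU_D$, the type $\tilde DB\,u$ lies in $\UU$. It is modal, being equivalent to a fiber of the map $D(\sum_{\UU_D}B)\to D\,\UU_D$ between modal types. Hence $\tilde DB$ defines a map $D\,\UU_D\to\UU_D$. For $A$ modal, \eqref{eq:unit} gives $\tilde DB\,(\eta A)\cong DA\simeq A$. By univalence, $\UU_D$ is a retract of $D\,\UU_D$, and so it is modal.

It follows by the closure properties that
\[
\UU_\sh\simeq\textstyle\sum_{A:\UU_D}\prod_{S:\Cov}\isEquiv(A\to A^S)
\]
is $D$-modal. It remains to invert $\UU_\sh\to(\UU_\sh)^S$. By univalence, $P\mapsto\prod_SP$ is an inverse: we have $A^S\simeq A$ for a sheaf $A$, and $\prod_SP\simeq Ps$ for $s:S$ because $S$ is a proposition.
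\end{proof}

So each $\UU_\sh$ is a universe of the sheaf model. It is univalent, since it is a subtype of $\UU$ and the two models have the same paths and equivalences.

\subsection{Higher inductive types}\label{sec:hit}

Following~\cite{CRS}, we force an inductive type $T$ to be a sheaf by adding two constructors for each $S:\Cov$:
\[
\patch_S:D_ST\to T,\qquad\linv_S:\textstyle\prod_{x:T}\patch_S(\eta^Sx)\sim x .
\]
These exhibit $T$ as a retract of $D_ST$. We have to check that our $D_S$ may occur in such a definition.

\begin{proposition}\label{hit}
The sheaf model has an empty type, binary sums, natural numbers, $W$-types, and the higher inductive types of~\cite{CHM}, including suspensions, pushouts and propositional truncations. They have strict computation rules, and the universes are closed under them.
\end{proposition}

\begin{proof}
The construction of~\cite[Section~2]{CHM} has three steps. One builds the initial algebra $T$ for the constructors and a homogeneous composition operation. One defines transport by initiality, which together with homogeneous composition gives a filling operation. Finally one derives the elimination rule by initiality. We describe what the new constructors add to each step. Note that $D_S$ makes sense as a strict functor on dependent presheaves without filling operations.

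\emph{Initial algebra.} Here we argue externally. Let $d$ be an object of $\CC\times\BB$, let $\rho\in\Gamma(d)$ and let $S\in\Cov(d)$. The set $(D_ST)\rho$ is obtained from the sets $T\rho g$, for $g:d'\to d$, by iterated small limits, since $E$, $(-)^\II$, $(-)^S$, products and endpoint conditions are all computed by limits. Let $W_S$ be the corresponding colimit of representable presheaves on the slice over $d$. It is small and does not depend on $T$. An element of $(D_ST)\rho$ is then a natural family $u(w)\in T\rho g_w$, where $w$ ranges over the elements of $W_S$ and $g_w$ is the arrow over which $w$ lies. Maps act componentwise on such families. By the Yoneda lemma, restriction $u\mapsto ug$ reindexes them, and $(\eta^Sx)(w)=xg_w$.

The initial algebra of~\cite{CHM} consists of well-founded trees. We allow two further kinds of tree: $\patch_S(u)$, for a family $u$ of trees indexed as above, and $\linv_S(x,r)$, for a tree $x$ and $r\neq0,1$ in $\II(d)$. Their restrictions are defined recursively by
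\[
\patch_S(u)g=\patch_{Sg}(ug),\qquad
\linv_S(x,r)g=
\begin{cases}
\patch_{Sg}\big(\lambda_w\,x(gg_w)\big)&\text{if }rg=0,\\
xg&\text{if }rg=1,\\
\linv_{Sg}(xg,rg)&\text{otherwise.}
\end{cases}
\]
The case distinction is decidable because the endpoints are cofibrations. As is done for homogeneous composition, we keep only the trees in which, hereditarily, the families $u$ are natural. By induction, these trees are closed under restriction and restriction is functorial on them. They form an algebra $T$, which commutes with substitution and has the size of its parameters.

An algebra map $h$ out of $T$ must send $\patch_S(u)$ to $\patch_S(h\circ u)$ and $\linv_S(x,r)$ to $\linv_S(hx,r)$. By induction on a tree, these clauses define $h$ on all its restrictions and show that $h$ commutes with restriction there. The two cases $rg=0$ and $rg=1$ are the endpoint equations for $\linv$ in the target. So $T$ is initial.

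\emph{Transport.} Let $\gamma$ be a path of parameters. Transport comes from making $T\gamma(1)$ into an algebra for the parameters $\gamma(0)$, in a way that agrees with its own structure where $\gamma$ is constant. For the original constructors this is done as in~\cite{CHM}; for a $W$-type, one transports the label forwards and the branching index backwards. The operations $\patch$ and $\linv$ do not mention the parameters, so we keep those of $T\gamma(1)$.

\emph{Elimination.} Let $P$ be a family of sheaves over $T$, with elimination data for the original constructors. We have to lift $\patch_S$ and $\linv_S$ to $\sum_TP$. That is, we need
\[
k:\textstyle\prod_{z:D_S(\sum_TP)}P\big(\patch_S(D_S\pi_1\,z)\big)
\qquad\text{with paths}\qquad
k(\eta^S(x,y))\sim_{\linv_Sx}y .
\]
Transporting $y$ backwards along $\linv_Sx$ gives a suitable value at each $\eta^S(x,y)$. Since $P$ is a family of $D_S$-modal types, Lemma~\ref{null}(iii) extends these values along $\eta^S$, up to a path. This gives $k$, and composition gives the required paths. Now $\pi_1:\sum_TP\to T$ is an algebra map. By initiality it has a section which is an algebra map, and this is the eliminator with its strict computation rules.
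\end{proof}

Propositions~\ref{univ} and~\ref{hit} complete the proof of the Main Theorem for constant cofibrations.

\subsection{A model where countable choice fails}

We recover the application given in~\cite{CRS}, using the same space. Let $\CC$ be the poset with elements $X_n$ and $L_n$, for $n\geq0$, whose order is generated by $X_{n+1}\leq X_n$, $L_{n+1}\leq L_n$ and $L_n\leq X_n$. The object $L_m$ is covered only by its maximal sieve. The object $X_m$ is covered by the sieves $S_{m,n}$ generated by $L_m$ and $X_n$, for $n\geq m$. These sieves are stable under restriction. We identify objects with representable presheaves and put $A_n=L_0+X_n$.

\begin{corollary}
In this sheaf model, $\prod_{n:N}\norm{A_n}$ has a global element and $\norm{\prod_{n:N}A_n}$ has none. Hence univalent type theory with higher inductive types does not prove countable choice, even for families of sets.
\end{corollary}

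\begin{proof}
Let $F$ be discrete and $Q$ pointwise contractible. Every map $Q\rho\to F(X)$ is constant, so $F\to F^Q$ is an isomorphism, and $F$ is $D$-modal by Theorem~\ref{modal}(ii). Also, $F^S$ is the presheaf of matching families. Hence every ordinary sheaf of sets is a sheaf in our sense. This applies to the representables, since $X_m$ is the join of $S_{m,n}$. As the covering sieves are connected posets, it also applies to $A_n$ and to $N$. In particular $N$ serves as the type of natural numbers of the sheaf model.

The type $A_n$ is pointwise inhabited over $S_{0,n}$. So the proposition $\norm{A_n}$ is $S_{0,n}$-trivial, and it is contractible by Theorem~\ref{modal}(iii), uniformly in $n$. On the other hand, $\prod_nA_n$ is empty at each $X_m$, because $A_{m+1}$ is. It therefore maps to $L_0$. Since $L_0$ is a sheaf and a proposition, $\norm{\prod_nA_n}$ maps to $L_0$ as well, and $L_0$ is empty at $X_0$.
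\end{proof}

\section{Variation with levelwise cofibrations}\label{sec:variation}

The second classifier considered in~\cite{CRS} is $\Phi_\lw$. An element of $\Phi_\lw(X)$ is a family of cofibrations $\psi_f$ of the base model, for $f:Y\to X$, with $\psi_f\leq\psi_{fg}$. The input of a filling operation is now a compatible family of elements $u_f(i)$ over $\gamma(i)f$, defined on $\psi_f\vee i=0$. Taking $\psi$ constant shows that each $A(X)$ is still a type of the base model, with a filling operation that we again write $c_A(X,\dots)$.

The only formula to be changed is~\eqref{eq:fill}. The filler in $EA$ becomes
\[
v(i)(f)=c_A\big(Y,\ \lambda_j\,\gamma(j)f,\ \psi_f,\ \lambda_j\,u_f(j)(\id)\big)(i),
\]
and similarly in $\tilde EB$. It is defined componentwise. It extends $u$, because on $\psi_f\vee i=0$ we have $v(i)(fg)=u_{fg}(i)(\id)=u_f(i)(g)$ for all $g$. The rest of Section~\ref{sec:descent} applies as it stands.

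\section{Related and future work}

The theorem, the operation $E$, the proof that $\UU_D$ is modal, the constructors $\patch$ and $\linv$, and the counterexample to countable choice are due to Coquand, Ruch and Sattler~\cite{CRS}. Their paper also contains a general criterion for a lex operation to be a modality, and general results on filtered families of modalities. We have not needed these and do not reprove them. Shulman~\cite{Shulman} uses a cobar construction to describe injective fibrations in a classical metatheory. The theory of null types, including the universe of types that are null for a family of propositions, is developed by Rijke, Shulman and Spitters~\cite{RSS}. Obtaining sheaves by a further modality on top of the presheaf modality is also the approach of~\cite{CHS}.

Towers of the kind used here are familiar in homotopy theory. In the stable setting, the cobar construction corresponds to the Adams tower, whose transition maps become null after tensoring with the given algebra~\cite[Section~2.1]{MNN}. The maps $c_n$ of Proposition~\ref{key} play the part of these null homotopies. Related unstable towers were studied by Dror and Dwyer~\cite{DD} and by Dror Farjoun~\cite{Farjoun}. In type theory, the closest construction is that of Rijke~\cite{Rijke}. If $E$ is replaced by exponentiation with a type $R$, then $D_nA$ is equivalent to the type of maps from the $n$-fold join of $R$ to $A$, whereas, as noted in~\cite{CRS}, the cobar construction gives the coherently constant maps of Kraus~\cite{Kraus}. What we add is the observation that such a tower, combined with Lemma~\ref{Enull}, suffices to build the sheaf models.

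Coquand, H\"ofer and Sattler~\cite{CHS} extend the cobar modality to categories internal to the base model and apply it to synthetic mathematics. We have only treated the external sites of~\cite{CRS}. It would be interesting to see how much of their development can be shortened by using the tower.

\appendix

\section{Comparison with the cobar construction}

Let $\PP_n$ be the subobject of $\II^{n+1}$ where some coordinate is $1$, and let $s_k$ delete the coordinate $i_k$. Consider types $Z_n$ with maps $d^k:Z_{n-1}\to Z_n$, for $0\leq k\leq n$, such that $d^ld^k=d^kd^{l-1}$ for $k<l$. Let $\Tot Z$ consist of the families $u(\vec i):Z_n$, for $n\geq0$ and $\vec i$ in $\PP_n$, such that $u(\vec i)=d^ku(s_k\vec i)$ on $i_k=0$. Given families $B_n$ over $Z_n$, with maps over the $d^k$ satisfying the same identities, we define a family $\Tot B$ over $\Tot Z$ in the same way.

The operation of~\cite{CRS} is $KA=\Tot(E^{\bullet+1}A)$, with $d^k=E^k\alpha$ and unit $(\eta a)(\vec i)=\alpha^{n+1}a$. For a sieve $S$, that paper uses $(EA)^S$ in place of $EA$. The result is isomorphic to $(KA)^S$, since $(EA)^S\cong EA$ in any context where $S$ holds.

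\begin{proposition}
Proposition~\ref{key} holds with $K$ in place of $D$.
\end{proposition}

\begin{proof}
The arguments for (i) and (ii) are those of~\cite{CRS}.

(i) A filling problem in $\Tot B$ is solved by recursion on $n$. At $\vec i$ in $\PP_n$, we fill in $B_n$ under the extra constraint that on each $i_k=0$ the solution be $d^k$ of the solution already found at $s_k\vec i$. These constraints agree on overlaps by the identities for the $d^k$. Hence $KA$ and $\tilde KB=\Tot(\tilde E^{\bullet+1}B)$ are types, and $K$ inherits the structure of a lex operation componentwise.

(ii) At a fixed $X$, put $Gu=\varepsilon\,u(1)$, so that $G(\eta a)=a$. For $j:\II$, the families
\[
\vec i\mapsto\varepsilon\,u(j,\vec i)\qquad\text{and}\qquad\vec i\mapsto\varepsilon\,u(1,j\wedge\vec i)
\]
belong to $KA$ by~\eqref{eq:eps}. They agree at $j=1$. At $j=0$ they are $u$ and $\eta(Gu)$ respectively. So $G$ is an inverse of $\eta$.

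(iii) A type is contractible exactly when it has an operation extending partial elements along cofibrations~\cite{CCHM}. The recursion in (i) thus also shows that $\Tot B$ is contractible if each $B_n$ is. Since $\Tot$ commutes with fibers, it sends a sequence of equivalences commuting with the $d^k$ to an equivalence. Applying this to the equivalences $E^{n+1}A\to(E^{n+1}A)^Q$ of Lemma~\ref{Enull} shows that $KA\to(KA)^Q$ is an equivalence.
\end{proof}

Sections~\ref{sec:modal}--\ref{sec:hit} use $D$ only through Proposition~\ref{key} and the fact that it is computed by small limits. They therefore apply to $K$. Moreover, the description of modal types in Theorem~\ref{modal}(ii) does not mention the operation. We conclude as follows.

\begin{corollary}
The Main Theorem holds with $K$ in the role of $D$. For each $S$, the operations $A\mapsto(KA)^S$ and $D_S$ have the same modal types. \qed
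\end{corollary}

\end{document}
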